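\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Equivariant Quantum $K$-Theory of Cominuscule Varieties via Rim Removal}
\author{Claude}
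\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivariant rim hook rule of Bertiger, Mili\'cevi\'c, and Taipale computes quantum products on a Grassmannian by multiplying classically on a larger Grassmannian, removing rim hooks with signs, and specializing torus weights. In this paper, we give a rule of this kind for the equivariant quantum $K$-theory of every cominuscule variety. The larger variety is obtained by attaching a chain to the marked node of the Dynkin diagram, and the reduction involves neither signs nor a specialization of weights. The rule holds exactly when the marked node is cominuscule and the length of the chain is at least the diameter of the variety. We also prove direct analogs of the equivariant rim hook rule for Lagrangian and maximal orthogonal Grassmannians, and we show that in rational equivariant quantum cohomology a reduction map exists for every flag variety $G/P$.
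\end{abstract}

\maketitle

\section{Introduction}

The quantum cohomology of a flag variety deforms its intersection ring by counting rational curves. Givental \cite{Giv} and Lee \cite{Lee} refined this construction to quantum $K$-theory, where the counts are replaced by Euler characteristics on spaces of stable maps. The torus equivariant quantum $K$-ring $QK_T(X)$ has a basis of Schubert classes, and its structure constants determine those of classical, equivariant, and quantum cohomology. A recurring problem in Schubert calculus is to compute quantum structure constants from classical ones.

\subsection{Rim hook rules in quantum Schubert calculus}

Bertram, Ciocan-Fontanine, and Fulton \cite{BCFF} showed that a quantum product on $Gr(k,n)$ is obtained from a product of Schur polynomials by trading rim hooks for signed powers of $q$. Bertiger, Mili\'cevi\'c, and Taipale \cite{BMT} extended this to $QH_T^*(Gr(k,n))$. Their theorem has the form
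\begin{equation}\label{E:BMT}
\sigma_\lambda\star\sigma_\mu=\sum_\nu\varphi(c_{\lambda,\mu}^{\nu})\,\varphi(\sigma_\nu).
\end{equation}
Here the $c_{\lambda,\mu}^\nu$ are the equivariant structure constants of $Gr(k,2n-1)$, and $\varphi$ reduces the indices of the torus weights modulo $n$ and sends $\sigma_\nu$ either to zero or to $\pm q^d$ times a Schubert class. Anderson and Nigro \cite{AN} gave another proof, using the geometric Satake correspondence, and Gu and Kalashnikov \cite{GuK} found a non-equivariant rule for quiver flag varieties.

In the quantum $K$-theory of $Gr(k,n)$, Gorbounov and Korff \cite{GK} reduce factorial Grothendieck polynomials by a recursive straightening algorithm, and Sinha and Zhang \cite{SZ} define a non-equivariant reduction map by Euler characteristics on Quot schemes. Gorbounov, Korff, and Mihalcea \cite{GKM} recently expressed the structure constants through lattice model partition functions. All of these results concern type $A$. For cominuscule varieties of any type, the ``quantum equals classical'' theorems \cite{BKT,CMP,BM,CP,BCMP2} compute Gromov-Witten invariants on auxiliary varieties. In contrast to \eqref{E:BMT}, both the auxiliary variety and the classes to be multiplied then change with the degree.

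\subsection{Statement of the main theorem}

Let $X=G/P$, where $P$ is the maximal parabolic subgroup attached to a simple root $\gamma$. Join a chain of $M\geq1$ new nodes to the node $\gamma$ of the Dynkin diagram, and let $\wh X\supset X$ be the resulting Kac-Moody flag variety. Our main result, made precise in Theorem \ref{T:Main}, is as follows.

\begin{theorem}\label{T:Intro}
Suppose that $X$ is cominuscule and that $M$ is at least its diameter. The product of two Schubert classes in $QK_T(X)$ is obtained by multiplying the classes with the same indices in the classical equivariant $K$-theory of $\wh X$, and then removing rims from each term until it is a Schubert class of $X$. Each rim contributes a factor of $q$. If either hypothesis is dropped, this rule is false.
\end{theorem}

Thus one classical product determines the quantum product in all degrees. Compared with \eqref{E:BMT}, the rule holds in $K$-theory, covers all cominuscule types at once, introduces no signs, and needs no specialization of weights. The price is that $\wh X$ is usually infinite dimensional, although for the Cayley plane it is a flag variety of $E_8$. The proof rests on a recursion in the degree: the three-point invariants with a point insertion are obtained from invariants of one degree lower by setting $e^{-\gamma}=0$. The Demazure operator of the new chain performs exactly this substitution.

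We prove two further extensions of \eqref{E:BMT} in cohomology. The first keeps the larger variety in the same family; see Theorem \ref{T:Bar}.

\begin{theorem}\label{T:IntroBar}
Formula \eqref{E:BMT} holds for $LG(n,2n)\subset LG(2n,4n)$ and for $OG(n+1,2n+2)\subset OG(2n+1,4n+2)$, with rim hooks replaced by bars and with the torus weights specialized by a reflection.
\end{theorem}

The non-equivariant degree one case for $LG(n,2n)$ is due to Kresch and Tamvakis \cite{KT}. The quantum Giambelli formulas of \cite{BKT2,IMN} realize these quantum rings as quotients of rings of Schur $P$- and $Q$-functions. What Theorem \ref{T:IntroBar} adds is a specialization under which every Schubert class in a product reduces to a single explicit term. The second extension is Theorem \ref{T:All}.

\begin{theorem}\label{T:IntroAll}
For every flag variety $G/P$, a formula of the form \eqref{E:BMT} holds in $QH_T^*(G/P;\Q)$, with classical coefficients taken from the flag variety obtained by attaching a chain to every node.
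\end{theorem}

\subsection{Directions for future work}

Theorem \ref{T:IntroAll} is an existence statement. We have no combinatorial description of its reduction map, and no version in $K$-theory. By Theorem \ref{T:Intro}, rim removal alone cannot supply either. Also, classical $K$-theoretic structure constants alternate in sign, so cancellation does occur in Theorem \ref{T:Intro}. It would be interesting to identify the terms which survive.

\subsection{Organization of the paper}

Section \ref{S:Rule} fixes notation and states the rule. We prove it in Section \ref{S:Proof} assuming three propositions on rational curves, whose proofs are given in Section \ref{S:Curves}. Sections \ref{S:Bar} and \ref{S:All} contain the proofs of Theorems \ref{T:IntroBar} and \ref{T:IntroAll}, and neither uses Theorem \ref{T:Intro}.

\section{The rim removal rule}\label{S:Rule}

\subsection{Flag varieties and quantum $K$-theory}

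Let $G$ be a complex simple group of adjoint type, with $T\subset B\subset P$ and Weyl group $W$. Through Section \ref{S:Curves}, the parabolic subgroup $P$ is maximal, with omitted simple root $\gamma$ and fundamental weight $\omega$. Let $W^P$ be the set of minimal representatives for $W/W_P$, and let $o\in X=G/P$ be the base point. For $w\in W^P$, the Schubert varieties $X_w=\overline{Bw.o}$ and $X^w=\overline{B^-w.o}$ have classes $\cO_w$ and $\cO^w$ in $K_T(X)$. We use the coefficient rings
\[
R=\Z[e^{\pm\alpha}:\alpha\text{ simple}],\qquad R_0=\Z[e^{\pm\alpha}:\alpha\text{ simple},\ \alpha\neq\gamma].
\]

Using the evaluation maps of $\overline M_{0,3}(X,d)$, set
\[
a\odot_d b=(\ev_3)_*(\ev_1^*a\cdot\ev_2^*b),\qquad a\odot b=\sum_{d\geq0}q^d\,a\odot_d b.
\]
The associative product $\star$ on $QK_T(X)=K_T(X)[[q]]$ is determined by
\begin{equation}\label{E:DefStar}
a\odot b=(a\star b)\odot1;
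\end{equation}
see \cite[\S2]{BCMP3}. Write $\cO^u\star\cO^v=\sum N_{u,v}^{w,d}q^d\cO^w$. When the exponentials are expanded, the component of $N_{u,v}^{w,d}$ of degree $\ell(u)+\ell(v)-\ell(w)-d\deg q$ is the corresponding structure constant of $QH^*_T(X)$; see \cite{BM}.

We call $X$ \textbf{cominuscule} if $\gamma$ has coefficient one in the highest root $\theta$. Let $m(u)$ be the coefficient of $\gamma$ in $\omega-u\omega$, so that $m(u)\geq1$ for $1\neq u\in W^P$. The \textbf{diameter} of a cominuscule variety is $\delta=\max_u m(u)$. Its values are as follows, and they agree with the least degree of a curve through two general points.
\[
\begin{array}{c|cccccc}
X&Gr(k,n)&LG(n,2n)&OG(n,2n)&\text{quadric}&E_6/P_6&E_7/P_7\\ \hline
\delta&\min(k,n-k)&n&\lfloor n/2\rfloor&2&2&3
\end{array}
\]

\subsection{Attaching a tail}

Fix $M\geq1$. Enlarge the Dynkin diagram by a \textbf{tail} of nodes $\tau_1,\dots,\tau_M$, with simple edges joining $\gamma$ to $\tau_1$ and $\tau_j$ to $\tau_{j+1}$. Let $\wh G$, $\wh W$, and $\wh R\supset R$ be the corresponding Kac-Moody group, Weyl group, and group ring of the root lattice. Let $\wh X$ be the flag variety of $\wh G$ whose only marked node is $\gamma$. The tail generates a symmetric group $\fS\cong S_{M+1}$. The Schubert classes of $\wh X$ are indexed by the set $\wh W^P$ of minimal representatives for the cosets of the finite group $\wh W_P=W_P\times\fS$. Note that $\wh W^P\cap W=W^P$.

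Following Kostant and Kumar \cite{KK}, we regard an equivariant $K$-theory class on the full flag variety of $\wh G$ as a function $\wh W\to\wh R$. Each class is a possibly infinite combination of Schubert classes $\hO^x$, and $\hO^x(y)=0$ unless $y\geq x$. In particular, the value of a class at $1$ is its coefficient of $\hO^1=1$. We normalize so that $\hO^{s_i}(y)=1-e^{y\omega_i-\omega_i}$, and we use the same conventions for $G$. For $u,v\in W^P$, write
\begin{equation}\label{E:Classical}
\hO^u\cdot\hO^v=\sum_{x\in\wh W^P}c_{u,v}^x\,\hO^x,\qquad c_{u,v}^x\in\wh R.
\end{equation}
Explicit formulas for these classical coefficients are given in \cite{Wil,GoKn}.

\subsection{The rule}

\begin{definition}
For $1\neq x\in\wh W^P$, let $x^-\in\wh W^P$ be the minimal representative of $xs_\gamma\wh W_P$, and set $1^-=1$. We say that $x^-$ is obtained by \textbf{removing the rim} of $x$. Let $d(x)\geq0$ be the least number of rim removals which bring $x$ into $W^P$. The resulting element $\overline x\in W^P$ is the \textbf{core} of $x$.
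\end{definition}

The core exists because $\ell(x^-)<\ell(x)$ for $x\neq1$. If $w\in W^P$ then $w^-\in W^P$, and on the Young diagrams for $Gr(k,n)$ this operation deletes the whole outer rim. Since $x\in W(\wh W_Ps_\gamma)^{d(x)}$, only finitely many $x$ have a given value of $d(x)$.

\begin{theorem}[Rim Removal Rule]\label{T:Main}
The identity
\begin{equation}\label{E:Main}
\cO^u\star\cO^v=\sum_{x\in\wh W^P}c_{u,v}^x\,q^{d(x)}\,\cO^{\overline x}
\end{equation}
holds for all $u,v\in W^P$ if and only if $X$ is cominuscule and $M\geq\delta$.
\end{theorem}

The identity is one of power series in $q$ with coefficients in $\wh R\otimes_RK_T(X)$. Part of the assertion is that the new torus weights cancel on the right-hand side.

\begin{remark}
No power of $q$ above $q^\delta$ occurs in a cominuscule product \cite{BCMP1}, so only the finitely many terms with $d(x)\leq\delta$ need to be computed. For $M=\delta$, the group $\wh G$ is classical when $X$ is a projective space or a quadric. It has type $E_{n+1}$ for $Gr(2,n)$ with $n=5,6,7$, type $E_7$ for $OG(5,10)$, and type $E_8$ for $E_6/P_6$.
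\end{remark}

\begin{example}
Let $X=Gr(2,4)$ and $M=2$, so that $\gamma=\alpha_2$ and $\wh G$ has type $D_5$. The partitions $(2)$, $(1,1)$, and $(2,1)$ correspond to $s_3s_2$, $s_1s_2$, and $s_1s_3s_2$. On $\wh X$ we have
\[
\hO^{s_3s_2}\cdot\hO^{s_1s_2}=(1-e^{-\theta})\,\hO^{s_1s_3s_2}+e^{-\theta}\,\hO^{s_{\tau_1}s_1s_3s_2}.
\]
The first index lies in $W^P$, and one rim removal takes the second to $1$. Hence
\[
\cO^{(2)}\star\cO^{(1,1)}=(1-e^{-\theta})\,\cO^{(2,1)}+e^{-\theta}q,
\]
whose leading terms give $\sigma_{(2)}\star\sigma_{(1,1)}=\theta\,\sigma_{(2,1)}+q$ in $QH_T^*(Gr(2,4))$.
\end{example}

\section{Equivariant quantum $K$-theoretic structure constants}\label{S:Proof}

Let $\psi$ be the linear operator with $\psi(\cO^w)=\cO^{w^-}$, and put $J=1-\cO^{s_\gamma}$, which is the class of a line bundle. We rely on the following results, all stated in \cite[\S3]{BCMP3}. Part (b) is proved in \cite{BCMP1,BCMP2}. Part (c) is read off from the cominuscule form of the Chevalley formula of Lenart and Postnikov \cite{LP}, in which each coefficient is $e^{u\omega-\omega}$ times a polynomial in the $e^{-\alpha}$ for short simple roots $\alpha$, whereas $\gamma$ is long.

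\begin{theorem}[Buch, Chaput, Mihalcea, and Perrin]\label{T:BCMP}
Let $X$ be cominuscule.
\begin{enumerate}
\item[(a)] We have $a\star b=(1-q\psi)(a\odot b)$.
\item[(b)] The set $\Gamma_d(X_u,X^v)=\ev_3(\ev_1^{-1}X_u\cap\ev_2^{-1}X^v)$ is empty or irreducible, and the class of its structure sheaf is $\cO_u\odot_d\cO^v$.
\item[(c)] The Schubert coefficients of $J\cdot\cO^u$ lie in $e^{u\omega-\omega}R_0=e^{-m(u)\gamma}R_0$.
\end{enumerate}
\end{theorem}

\subsection{Dependence on the marked root}

The next three propositions describe how values at the base point depend on $\gamma$. Their proofs are in Section \ref{S:Curves}.

\begin{proposition}\label{P:Free}
If $X$ is cominuscule, then $(\cO^u\odot_d\cO^v)(1)\in R_0$ for all $u,v,d$.
\end{proposition}

\begin{proposition}\label{P:Homog}
If $X$ is cominuscule, then $N_{u,v}^{1,d}\in e^{-m(u)\gamma}R_0$ for all $u,v,d$. For each $u\neq1$, there are $v$ and $d\geq1$ with $N_{u,v}^{1,d}\neq0$.
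\end{proposition}

\begin{proposition}\label{P:Fail}
If $X$ is not cominuscule, then there are $u\in W^P$ and $d\geq1$ such that the coefficient of $q^d$ in $\big((1-q\psi)^{-1}(\cO^u\star\cO^u)\big)(1)$ does not lie in $R_0$.
\end{proposition}

\subsection{Demazure operators}

We recall some standard facts from \cite{KK,Wil}. The group $\wh W$ acts by ring automorphisms through $(y\cdot f)(x)=y(f(y^{-1}x))$, and
\begin{equation}\label{E:Left}
s_i\cdot\hO^x=\begin{cases}e^{\alpha_i}\hO^x+(1-e^{\alpha_i})\hO^{s_ix}&\text{if }s_ix<x,\\ \hO^x&\text{if }s_ix>x.\end{cases}
\end{equation}
This action commutes with the Demazure operators
\[
(D_if)(x)=\frac{f(x)-e^{x\alpha_i}f(xs_i)}{1-e^{x\alpha_i}},\qquad D_i\hO^x=\hO^{\min(x,xs_i)}.
\]
Let $\res$ denote restriction of functions to $W$. It sends $\hO^x$ to $\cO^x$ for $x\in W$ and to zero otherwise. It commutes with the action of $W$ and with the operators $D_i$ for the nodes of $G$.

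Let $D_P$ and $D_\fS$ be the Demazure operators of the longest elements of $W_P$ and $\fS$. Then $\wh\psi=D_\fS D_PD_\gamma$ sends $\hO^x$ to $\hO^{x^-}$ for $x\in\wh W^P$, and $\psi=D_PD_\gamma$. Let $a\mapsto\wh a$ be the linear lift $\cO^w\mapsto\hO^w$, and define
\[
F_d(a,b)=\res\,\wh\psi^{\,d}(\wh a\cdot\wh b).
\]
We also need the $R_0$-linear symmetrization $\pi:\wh R\to\wh R^{\,\fS}$ given by
\[
\pi(r)=\sum_{y\in\fS}y\Big(\frac{r}{\prod_\beta(1-e^\beta)}\Big),
\]
where $\beta$ runs over the positive roots of the tail.

\begin{lemma}\label{L:Tail}
The following hold for any maximal $P$ and any $M\geq1$.
\begin{enumerate}
\item[(a)] The right-hand side of \eqref{E:Main} equals $(1-q\psi)\sum_dq^dF_d(\cO^u,\cO^v)$.
\item[(b)] For $d\geq1$, we have $F_d(\cO^u,\cO^v)(1)=\pi\big((\psi F_{d-1}(\cO^u,\cO^v))(1)\big)$.
\item[(c)] We have $\pi(1)=1$. For $m\geq1$, we have $\pi(e^{-m\gamma})=0$ if and only if $m\leq M$.
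\end{enumerate}
\end{lemma}

\begin{proof}
(a) The class $\res\wh\psi^{\,d}\hO^x$ is zero for $d<d(x)$, and it is $\psi^{d-d(x)}\cO^{\overline x}$ for $d\geq d(x)$. Hence $(1-q\psi)\sum_dq^d\res\wh\psi^{\,d}\hO^x=q^{d(x)}\cO^{\overline x}$. Now apply \eqref{E:Classical}.

(b) Put $f=D_PD_\gamma\wh\psi^{\,d-1}(\hO^u\cdot\hO^v)$, so that $\res f=\psi F_{d-1}(\cO^u,\cO^v)$. By \eqref{E:Left}, the group $\fS$ fixes $\hO^u$ and $\hO^v$, and therefore it fixes $f$. Thus $f(y)=y(f(1))$ for $y\in\fS$. The Weyl formula for $D_\fS$ gives
\[
F_d(\cO^u,\cO^v)(1)=(D_\fS f)(1)=\sum_{y\in\fS}\frac{f(y)}{\prod_\beta(1-e^{y\beta})}=\pi(f(1)).
\]

(c) We have $\pi(1)=(D_\fS1)(1)=1$. The group $\fS$ permutes the elements $y_j=e^{-\gamma-\tau_1-\dots-\tau_{j-1}}$ for $1\leq j\leq M+1$, and the $e^\beta$ are the ratios $y_i/y_j$ with $i<j$. Summing first over the stabilizer of $y_1$, we obtain for $m\geq1$
\[
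\pi(y_1^m)=\sum_i\frac{y_i^m}{\prod_{j\neq i}(1-y_i/y_j)}=(-1)^My_1\cdots y_{M+1}\,h_{m-M-1}(y_1,\dots,y_{M+1}).
\]
The complete symmetric polynomial $h_k$ vanishes exactly when $k<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
First let $X$ be cominuscule. By Lemma \ref{L:Tail}(a) and Theorem \ref{T:BCMP}(a), the rule holds if and only if $F_d=\odot_d$ for all $d$. This equality is clear for $d=0$. Let $d\geq1$, and suppose that $F_{d-1}=\odot_{d-1}$. Then
\begin{align*}
F_d(\cO^u,\cO^v)(1)&=\pi\big((\psi(\cO^u\odot_{d-1}\cO^v))(1)\big)&&\text{Lemma \ref{L:Tail}(b)}\\
&=\pi\big((\cO^u\odot_d\cO^v)(1)-N_{u,v}^{1,d}\big)&&\text{Thm. \ref{T:BCMP}(a)}\\
&=(\cO^u\odot_d\cO^v)(1)-\pi(N_{u,v}^{1,d})&&\text{Prop. \ref{P:Free}.}
\end{align*}

The bilinear map $\odot_d$ is $W$-equivariant because $G$ acts on the space of stable maps. The map $F_d$ is also $W$-equivariant, since the lift is by \eqref{E:Left}. Any equivariant bilinear map $F$ satisfies $F(a,b)(w)=w\big(F(w^{-1}a,w^{-1}b)(1)\big)$, and so it is determined by its values at $1$. Therefore $F_d=\odot_d$ if and only if $\pi(N_{u,v}^{1,d})=0$ for all $u,v$.

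By induction, the rule holds if and only if $\pi(N_{u,v}^{1,d})=0$ for all $u,v$ and all $d\geq1$. For $u=1$ these structure constants vanish. For a fixed $u\neq1$, Proposition \ref{P:Homog} and Lemma \ref{L:Tail}(c) show that $\pi$ kills all of them exactly when $m(u)\leq M$. Thus the rule holds if and only if $M\geq\delta$.

Now let $P$ be any maximal parabolic subgroup for which the rule holds. By Lemma \ref{L:Tail}(a) and (b), for each $d\geq1$ the coefficient of $q^d$ in $((1-q\psi)^{-1}(\cO^u\star\cO^v))(1)$ is fixed by $\fS$. It also lies in $R$. Since $s_{\tau_1}\gamma=\gamma+\tau_1$, we have $R\cap\wh R^{\,\fS}=R_0$. By Proposition \ref{P:Fail}, the variety $X$ is cominuscule.
\end{proof}

\section{Rational curves through the base point}\label{S:Curves}

\subsection{The cominuscule case}

The first proof uses the twist of a curve by a cocharacter which underlies the Seidel representation; compare \cite{BCP}.

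\begin{proof}[Proof of Proposition \ref{P:Free}]
Let $\Omega=\Gamma_d(\{o\},X^v)$. By the symmetry of the three marked points and Theorem \ref{T:BCMP}(b),
\[
(\cO^u\odot_d\cO^v)(1)=\chi\big((\cO^u\odot_d\cO^v)\cdot\cO_1\big)=\chi(\cO^u\cdot[\cO_\Omega]).
\]
We may assume that $\Omega\neq\emptyset$. By Kleiman transversality, $\Omega$ is the closure of the set of points $f(1)$, where $f:\mathbb P^1\to X$ has degree $d$ and satisfies $f(0)=o$ and $f(\infty)\in X^v$.

We claim that $\Omega$ is stable under the unipotent radical $U=\exp\mathfrak u$ of $P$. Let $\xi:\mathbb C^*\to T$ be the fundamental coweight for $\gamma$. Because $X$ is cominuscule, $\xi(z)$ acts on $\mathfrak u$ by the scalar $z$, and on the open cell $X^\circ=B^-.o\cong\mathfrak u^-$ by $z^{-1}$. Fix $f$ as above. Since $f(0)=o$, the map $g(z)=\xi(z)f(z)$ extends to $z=0$ with $g(0)\in X^\circ$. The set $V=\{n\in\mathfrak u:\exp(n)g(0)\in X^\circ\}$ is open and contains $0$. For $n\in V$, put
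\[
f_n(z)=\exp(n/z)f(z)=\xi(z)^{-1}\exp(n)g(z).
\]
The first expression is regular for $z\neq0$, including $z=\infty$. Near $V\times\{0\}$, the second is $z$ times a regular map to $\mathfrak u^-$. We therefore have a morphism $V\times\mathbb P^1\to X$, so each $f_n$ has degree $d$. Moreover $f_n(0)=o$ and $f_n(\infty)=f(\infty)$. It follows that $\exp(n)f(1)=f_n(1)$ lies in $\Omega$, and taking closures proves the claim.

The variety $\Omega$ is also stable under $B^-\cap P$. Hence it is stable under the Borel subgroup $(B^-\cap P)U=w_PBw_P^{-1}$, where $w_P$ is the longest element of $W_P$. Being irreducible, it equals $w_PX_y$ for some $y\in W^P$, and so
\[
\chi(\cO^u\cdot[\cO_\Omega])=w_P\big(\chi((w_P\cdot\cO^u)\,\cO_y)\big).
\]
By \eqref{E:Left}, the Schubert coefficients of $w_P\cdot\cO^u$ lie in the $W_P$-stable ring $R_0$. Each $\chi(\cO^w\cdot\cO_y)$ is $0$ or $1$, and the proposition follows.
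\end{proof}

As in \cite{BMT}, the next argument uses associativity of multiplication by the divisor class.

\begin{proof}[Proof of Proposition \ref{P:Homog}]
Every curve of positive degree meets the divisor $X^{s_\gamma}$. By Theorem \ref{T:BCMP}(b), we thus have $\cO_w\odot_dJ=0$ for $d\geq1$, so $J\odot c=J\cdot c$ for every class $c$. Since $J(1)=1$, equation \eqref{E:DefStar} and associativity give
\begin{equation}\label{E:OneBox}
(a\star b)(1)=\big(J\odot(a\star b)\big)(1)=\big((J\star a)\odot b\big)(1).
\end{equation}
By Theorem \ref{T:BCMP}(a) and (c), the Schubert coefficients of $J\star\cO^u=(1-q\psi)(J\cdot\cO^u)$ lie in $e^{-m(u)\gamma}R_0[q]$. The first assertion now follows from \eqref{E:OneBox} and Proposition \ref{P:Free}.

The class $J$ is invertible modulo $q$, so it has an inverse $b$ in $QK_T(X)$. For this $b$, equations \eqref{E:OneBox} and \eqref{E:DefStar} give
\[
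(\cO^u\star b)(1)=(\cO^u\odot1)(1)=\big((1-q\psi)^{-1}\cO^u\big)(1),
\]
which is nonzero because $\psi^d\cO^u=1$ for large $d$. Hence some $N_{u,v}^{1,d}$ is nonzero. If $u\neq1$, then $N_{u,v}^{1,0}=\cO^u(1)\cO^v(1)=0$, so $d\geq1$.
\end{proof}

\subsection{The remaining maximal parabolic subgroups}

\begin{proof}[Proof of Proposition \ref{P:Fail}]
Let $h$ be the height of $\theta$, and let $|w|$ be the height of $\omega-w\omega$, which is increasing in the Bruhat order on $W^P$. Along the $T$-stable curve from $w.o$ to $s_\beta w.o$, of degree $k$ say, the weight $w\omega$ changes by $\pm k\beta$. So $|w|$ changes by at most $kh$, with equality only when the positive root $\beta$ is $\theta$.

The span of the $\cO^w$ with $|w|\geq j$ consists of the classes which vanish at all $w$ with $|w|<j$. By localization, the operator $a\mapsto a\odot_kb$ lowers this filtration by at most $kh$. Solving \eqref{E:DefStar} degree by degree, we conclude that
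\begin{equation}\label{E:Support}
N_{u,v}^{w,k}=0\quad\text{unless}\quad|w|\geq|u|-kh.
\end{equation}

For $w\neq1$, let $r(w)$ be the number of rim removals needed to reach $1$. Each removal changes $w\omega$ by the root $w\gamma$. The last removal starts from an element of $W_Ps_\gamma$, so its root lies in $\pm W_P\gamma$. That root has $\gamma$-coefficient $\pm1$, and hence is not $\pm\theta$. Therefore $|w|<r(w)h$.

Put $d=\langle\omega,\theta^\vee\rangle$, and let $u\in W^P$ represent $s_\theta W_P$, so that $|u|=dh$. With $r(1)=0$, the coefficient in the proposition is $\sum_{k+r(w)\leq d}N_{u,u}^{w,k}$. By \eqref{E:Support}, only the term $N_{u,u}^{1,d}$ survives. It now suffices to show that the equivariant Gromov-Witten invariant $I=\langle\sigma_u,\sigma_u,[o]\rangle_d$, as a polynomial in the simple roots, involves $\gamma$. Here $\sigma_u=[X^u]$.

We compute $I$ by localization. Consider a $T$-fixed stable map of degree $d$ which meets $o$ and a fixed point of $X^u$. By the height bound, each of its non-contracted components has direction $\theta$. Each fixed point lies on at most one curve of this direction, so the map covers the curve $C$ from $o$ to $u.o$ once and contracts everything else. Thus only $C$ contributes to the two-point invariant $I'=\langle\sigma_u,[o]\rangle_d$, and $I'$ is a nonzero polynomial. Likewise, the only contribution to $I$ comes from $C$ with a contracted component over $u.o$ carrying the first two marked points. Smoothing the node adds one tangent weight $\pm\theta$, so
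\[
\theta I=\pm\,\sigma_u(u)\,I'.
\]

For a reduced word $u=s_{i_1}\cdots s_{i_l}$, the restriction $\sigma_u(u)$ is the product of the distinct positive roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Also $d\theta=\omega-u\omega$ is the sum of those $\beta_j$ with $\alpha_{i_j}=\gamma$. Suppose that no summand other than $\theta$ involves $\gamma$. Comparing coefficients of $\gamma$ shows that $\theta$ is a summand and that $d=1$. Then $\gamma$ is conjugate to $\theta$, hence long, so $d$ is the coefficient of $\gamma$ in $\theta$. This contradicts the assumption that $X$ is not cominuscule. Therefore the nonzero polynomial $I$ is divisible by a root involving $\gamma$.
\end{proof}

\section{Factorial Schur $P$-functions and bar removal}\label{S:Bar}

\subsection{Direct analog of the equivariant rim hook rule}

From now on, cohomology has rational coefficients. For $n\geq2$, let $Y_n$ be either $LG(n,2n)$ or $OG(n+1,2n+2)$. Its Schubert classes $\sigma_\lambda$ are indexed by strict partitions with $\lambda_1\leq n$. The torus weights are $t_0,\dots,t_n$, normalized as in \eqref{E:Fixed} below, with $t_0=0$ in the Lagrangian case. Set
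\[
(p,\eta)=\big(2n+2,\ (-1)^nq^2/4\big)\quad\text{for }LG,\qquad(p,\eta)=\big(2n,\ (-1)^{n-1}q\big)\quad\text{for }OG.
\]

\begin{definition}\label{D:Bar}
On the torus weights of $Y_{2n}$, let $\varphi(t_a)=t_a$ for $a\leq n$ and $\varphi(t_a)=-t_{p-a}$ for $a>n$, except that $\varphi(t_{n+1})=0$ for $LG$. On Schubert classes, let $\varphi(\sigma_\nu)=\sigma_\nu$ if $\nu_1\leq n$. If $a=\nu_1>n$, put $b=p-a$, let $h$ be the number of parts of $\nu$ strictly between $b$ and $a$, and define
\[
\varphi(\sigma_\nu)=\begin{cases}
\frac q2\,\sigma_{\nu\setminus\{a\}}&\text{if }b=a,\\[2pt]
(-1)^{b+h}\eta\,\varphi(\sigma_{\nu\setminus\{a,b\}})&\text{if $b<a$, and $b$ is zero or a part of }\nu,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

The first case occurs only for $LG$, and $b=0$ occurs only for $OG$. The second case is the removal of a $p$-\textbf{bar} in the sense of Morris \cite{Mor}.

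\begin{theorem}[Bar Removal Rule]\label{T:Bar}
Let $\lambda_1,\mu_1\leq n$, and write $\sigma_\lambda\cdot\sigma_\mu=\sum_\nu c_{\lambda,\mu}^\nu\sigma_\nu$ in the equivariant cohomology of $Y_{2n}$. Then $\sigma_\lambda\star\sigma_\mu=\sum_\nu\varphi(c_{\lambda,\mu}^\nu)\varphi(\sigma_\nu)$ in $QH_T^*(Y_n)$.
\end{theorem}

\subsection{Polynomial representatives}

Let $\Gamma$ be the $\Q$-algebra generated by the coefficients of $Q(z)=1+\sum_{i\geq1}Q_iz^{-i}$, subject to $Q(z)Q(-z)=1$. For polynomials $f$ and $g$, write $Qf=\sum A_jz^j$ and $Qg=\sum B_jz^j$, and define $P(f,g)$ by
\begin{equation}\label{E:TwoRow}
4P(f,g)=(A_0-f(0))(B_0+g(0))+2\sum_{j\geq1}(-1)^jA_{-j}B_j.
\end{equation}
This form is alternating, and $P(z^r,z^s)$ is the usual two-row Schur $P$-function. Put $f_a(z)=\prod_{j=0}^{a-1}(z-t_j)$. We pad strict partitions with a zero part, if needed, to give them even length. The \textbf{factorial $P$-function} is then $P_\lambda=\Pf\big(P(f_{\lambda_i},f_{\lambda_j})\big)$.

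We use the following facts from \cite{Ik,IN,IMN}. The ring $H_T^*(Y_n)$ is the quotient of $\Gamma[t]$ by the $P_\nu$ with $\nu_1>n$ and the unused weights. The class $\sigma_\lambda$ is represented by $P_\lambda$ for $OG$, and by $2^{\ell(\lambda)}P_\lambda$ for $LG$, where $\ell(\lambda)$ counts nonzero parts. Restriction to the fixed point with padded index $\kappa$ is the specialization
\begin{equation}\label{E:Fixed}
Q(z)\longmapsto\prod_{a\in\kappa}\frac{z+t_a}{z-t_a}.
\end{equation}
As a symmetric function, $P_\lambda$ has degree $\lambda_1$ in each variable, and $P_\lambda P_\mu$ involves only those $P_\nu$ with $\nu_1\leq\lambda_1+\mu_1$. Hence the classical expansion in Theorem \ref{T:Bar} already holds in $\Gamma[t]$. Let $K$ be the fraction field of the coefficient ring of $H_T^*(Y_n)$.

\begin{lemma}\label{L:Points}
For each fixed point $\kappa$ of $Y_n$, there is a ring homomorphism $\varepsilon_\kappa:\Gamma[t_0,\dots,t_{2n}]\to K[[q]]$ which agrees with $\varphi$ on torus weights and reduces to \eqref{E:Fixed} modulo $q$, and for which the values $\varepsilon_\kappa(\sigma_\nu)$ with $n<\nu_1\leq2n$ satisfy the recursion in Definition \ref{D:Bar}.
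\end{lemma}

\begin{proof}
Specialize the weights by $\varphi$, and put $F=\prod_{j=0}^n(z^2-t_j^2)$. For $LG$, set $c_0=\eta$ and $c(z)=c_0$. For $OG$, set $c_0=4\eta$ and $c(z)=c_0z(z+t_n)$. Let $c_+$ and $c_-$ be the even and odd parts of $c$.

By Hensel's lemma, $F-c_+=\prod_j(z^2-y_j)$ with $y_j\in K[[q]]$ congruent to $t_j^2$. Whenever $t_j\neq0$, let $r_j$ be the square root of $y_j$ which is congruent to $-t_j$ if $j\in\kappa$, and to $t_j$ otherwise. We set $E=\prod_{j=0}^n(z-r_j)$. For $LG$ it remains to choose $r_0$. There $\prod y_j=q^2/4$, so $y_0$ has a square root $r_0$ for which $E(0)=q/2$. For $OG$ we have $\prod y_j=\prod t_j^2$, and $\kappa$ has even length, so $E(0)=f_{n+1}(0)$.

Since $c/F=O(z^{-p})$, we may define series in $z^{-1}$ by
\[
\rho=(1-c_+/F)^{1/2}\exp(-c_-/2F)=1-\frac c{2F}+O(z^{-2p}),\qquad Q=\frac E{\rho f_{n+1}}.
\]
Then $Q(z)Q(-z)=1$, and this series defines $\varepsilon_\kappa$. It reduces to \eqref{E:Fixed} modulo $q$.

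We now evaluate $P(f_a,f_b)$ for $n<a\leq2n$ and $0\leq b<a$. Write $Qf_a=L+L'$, where $L=Ef_a/f_{n+1}$ is a polynomial and $L'=(1-\rho)Qf_a=O(z^{a-p})$. The constant term $L'_0$ is $c_0/2$ if $a=p$, and is zero otherwise. Let $\CT$ denote the constant term of an expansion at infinity. Using $Q(z)Q(-z)=1$ and $a+b<2p$, we find
\[
2L_0'B_0+2\sum_{j\geq1}(-1)^jA_{-j}B_j=2\CT\big[L'(z)Q(-z)f_b(-z)\big]=\CT\Big[\frac{c(z)f_a(z)f_b(-z)}{F(z)}\Big].
\]
If $2a\neq p$, then the specialization of weights gives $cf_a/f_{n+1}=c_0z\prod_{j=p-a+1}^n(z+t_j)$. The last constant term is therefore
\[
(-1)^bc_0\CT\Big[\frac{z\prod_{j<b}(z+t_j)}{\prod_{j\leq p-a}(z+t_j)}\Big]=(-1)^bc_0\,\delta_{b,p-a},
\]
and in this case $L(0)=f_a(0)$. If $2a=p$, then $cf_a(z)f_b(-z)/F=O(z^{-1})$, while $L(0)=q/2$ and $f_a(0)=0$. Finally, $A_0=L(0)+L'_0$ and $B_0=f_b(0)+2P(f_b,1)$, and $f_b(0)=\delta_{b,0}$ for $LG$. Substituting into \eqref{E:TwoRow} yields
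\begin{equation}\label{E:Row}
P(f_a,f_b)=\begin{cases}
\frac q4\big(\delta_{b,0}+P(f_b,1)\big)&\text{if }2a=p,\\[2pt]
\frac{c_0}4\big(\delta_{b,0}-P(f_b,1)\big)&\text{if }a=p,\\[2pt]
(-1)^b\frac{c_0}4\,\delta_{b,p-a}&\text{otherwise.}
\end{cases}
\end{equation}

Take $a=\nu_1$. The Pfaffian $P_\nu$ is linear in its first row, which is given by \eqref{E:Row}. In the third case, this row has at most one nonzero entry, in column $h+2$, and expansion gives the recursion. For the other two cases, the row $(\delta_{\nu_j,0})_j$ contributes $P_{\nu\setminus\{a\}}$ if $\ell(\nu)$ is odd, and zero otherwise. The row $(P(f_{\nu_j},1))_j$ contributes the Pfaffian of the sequence obtained from the padded $\nu$ by deleting $a$ and appending $0$. This is $P_{\nu\setminus\{a\}}$ if $\ell(\nu)$ is even, and zero otherwise. Hence $P_\nu=\frac q4P_{\nu\setminus\{a\}}$ if $2a=p$, and $P_\nu=(-1)^{\ell(\nu)-1}\eta P_{\nu\setminus\{a\}}$ if $a=p$. After inserting the factors $2^{\ell(\nu)}$ for $LG$, these are the relations of Definition \ref{D:Bar}.
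\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bar}]
We first check multiplication by $\sigma_1$. The classical products $\sigma_1\cdot\sigma_\lambda$ on $Y_{2n}$ and on $Y_n$ differ only when $\lambda_1=n$. The difference is then $2\sigma_{(n+1,\lambda_2,\dots)}$ for $LG$, and $\sigma_{(n+1,\lambda_2,\dots)}$ for $OG$. Its image under $\varphi$ is $q\sigma_{\lambda\setminus\{n\}}$ for $LG$. For $OG$ the image is $q\sigma_{\lambda\setminus\{n,n-1\}}$ if $\lambda_2=n-1$, and zero otherwise. These are the quantum terms in the Chevalley formula \cite{Mih,IMN}, so $\varphi(\sigma_1\cdot\sigma_\lambda)=\sigma_1\star\sigma_\lambda$.

Define a $K[[q]]$-linear functional $\chi_\kappa$ on $QH_T^*(Y_n)\otimes K[[q]]$ by $\chi_\kappa(\sigma_\lambda)=\varepsilon_\kappa(\sigma_\lambda)$. By Lemma \ref{L:Points}, we have $\varepsilon_\kappa=\chi_\kappa\circ\varphi$ on the span of the $\sigma_\nu$ with $\nu_1\leq2n$. It follows that $\chi_\kappa(\sigma_1\star\sigma_\lambda)=\chi_\kappa(\sigma_1)\chi_\kappa(\sigma_\lambda)$. The class $\sigma_1$ takes distinct values at the fixed points, so it generates the algebra over $K[[q]]$ by Nakayama's lemma. Thus $\chi_\kappa$ is a ring homomorphism, and
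\[
\chi_\kappa\big(\varphi(\sigma_\lambda\cdot\sigma_\mu)\big)=\varepsilon_\kappa(\sigma_\lambda)\varepsilon_\kappa(\sigma_\mu)=\chi_\kappa(\sigma_\lambda\star\sigma_\mu).
\]
Modulo $q$, the $\chi_\kappa$ are the restrictions to the fixed points. They are therefore jointly injective, which proves the theorem.
\end{proof}

\section{Arbitrary flag varieties}\label{S:All}

Now let $P$ be any parabolic subgroup, and let $S$ be the polynomial ring over $\Q$ in the simple roots of $G$. Attach a tail of length $2\ell(w_0)$ to every node of the Dynkin diagram, where $w_0$ is the longest element of $W$. Let $\widetilde W$ be the resulting Weyl group, and write $\sigma_u\cdot\sigma_v=\sum_{x\in\widetilde W}c_{u,v}^x\sigma_x$ in the equivariant cohomology of its full flag variety. If $u,v\in W^P$, this is also the product on the flag variety with the same marked nodes as $G/P$. On coefficients, let $\varphi$ set the new simple roots equal to zero.

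\begin{theorem}\label{T:All}
There are classes $\varphi(\sigma_x)\in QH_T^*(G/P)$, homogeneous of degree $\ell(x)$, such that
\[
\sigma_u\star\sigma_v=\sum_{x\in\widetilde W}\varphi(c_{u,v}^x)\,\varphi(\sigma_x)\qquad\text{for all }u,v\in W^P.
\]
\end{theorem}

\subsection{Classical coefficients and the nil-Coxeter algebra}

Let $\cN$ be the nil-Coxeter algebra of $W$ over $\Q$, with basis $A_w$ and generators $A_i=A_{s_i}$. Let $\cM\subset\cN\otimes\cN$ be the unital subalgebra generated by the elements $E_i=A_i\otimes1+1\otimes A_i$. We put $A_j=0$ and $E_j=0$ for the new nodes $j$, and define
\[
\Sigma=\sum_{u\in W}\sigma_uA_u,\qquad C^x=\sum_{u,v\in W}c_{u,v}^x\,A_u\otimes A_v.
\]

\begin{lemma}\label{L:Span}
The tensors $\varphi(C^x)$ lie in $S\otimes\cM$ and generate it as an $S$-module.
\end{lemma}

\begin{proof}
The left action satisfies $s_i\cdot\sigma_x=\sigma_x-\alpha_i\sigma_{s_ix}$ if $s_ix<x$, and fixes $\sigma_x$ otherwise. Hence $s_i\cdot\Sigma=(1-\alpha_iA_i)\Sigma$. Apply $s_i$ to $\Sigma\otimes\Sigma=\sum C^x\sigma_x$ and compare coefficients. Since $(1+\alpha_iA_i)^{\otimes2}=\exp(\alpha_iE_i)$, we obtain
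\begin{equation}\label{E:Rec}
C^x+\alpha_iC^{s_ix}=\exp(\alpha_iE_i)\,s_i(C^x),
\end{equation}
where the term $C^{s_ix}$ is omitted if $s_ix<x$. As $C^1=1$, every $C^x$ is a polynomial with coefficients in $\cM$.

Let $C_0^x$ be the constant term of $C^x$, and let $C_1^x$ be its linear term, regarded as a linear function of coroots. The linear part of \eqref{E:Rec} reads
\[
C_0^{s_ix}=E_iC_0^x-C_1^x(\alpha_i^\vee).
\]
Let $\widetilde W_m$ be generated by the nodes at distance at most $m$ from the original diagram, where $m<2\ell(w_0)$. If $x\in\widetilde W_m$, then $C^x$ involves only the simple roots of $\widetilde W_m$. Fix an original node $i$. Solving outward along each tail, we find rational numbers $k_j$, indexed by the new nodes of $\widetilde W_{m+1}$, such that $\alpha_i^\vee+\sum k_j\alpha_j^\vee$ pairs to zero with all of these roots. Then
\[
E_iC_0^x=C_0^{s_ix}+\sum_jk_jC_0^{s_jx},
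\]
with the same convention on omitted terms. By induction, every product of $m\leq2\ell(w_0)$ generators $E_i$ lies in the span of the $C_0^x$ with $x\in\widetilde W_m$. Longer products vanish, so the $C^x_0$ span $\cM$. If we give $A_w$ degree $-\ell(w)$, then $C^x$ is homogeneous of degree $-\ell(x)$, and the graded Nakayama lemma finishes the proof.
\end{proof}

\subsection{Quantum coefficients and the Toda flow}

Let $H=H_T^*(G/B)$. For a weight $\lambda$, let $x_\lambda\in H$ be the class with $x_\lambda(w)=-w\lambda$, and let $X_\lambda$ denote quantum multiplication by $x_\lambda$. Mihalcea's Chevalley formula \cite{Mih} states that
\[
X_\lambda=x_\lambda+\sum_\alpha\langle\lambda,\alpha^\vee\rangle q^{\alpha^\vee}\partial_{s_\alpha}.
\]
The sum is over the positive roots with $\ell(s_\alpha)=2\,\mathrm{ht}(\alpha^\vee)-1$. The operator $\partial_y$ sends $\sigma_w$ to $\sigma_{wy^{-1}}$ if $\ell(wy^{-1})=\ell(w)-\ell(y)$, and to zero otherwise. The derivation in the next proof is the flow of the Toda lattice which appears in Kim's presentation of quantum cohomology \cite{Kim}.

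\begin{lemma}\label{L:Toda}
In $QH_T^*(G/B)$, write $\sum_{u,v\in W}(\sigma_u\star\sigma_v)A_u\otimes A_v=\sum_dq^d\Phi_d$. Then each $\Phi_d$ lies in $H\otimes\cM$.
\end{lemma}

\begin{proof}
We may extend scalars to $\mathbb R$. Put $\vartheta_\lambda(q^da)=\langle\lambda,d\rangle q^da$ for $a\in H$. Choose an orthonormal basis $\lambda_j$ for a $W$-invariant inner product, abbreviate $X_j=X_{\lambda_j}$ and $\vartheta_j=\vartheta_{\lambda_j}$, and set $\cD=\sum_j(X_j\vartheta_j+\vartheta_jX_j)$.

We claim that $\cD$ is a derivation for $\star$. The Chevalley formula shows that $[\vartheta_\lambda,X_\mu]$ is symmetric in $\lambda$ and $\mu$. Since the $X_\mu$ commute, it follows that $[\cD,X_\mu]=[\vartheta_\mu,\sum_jX_j^2]$. The class $\sum_jx_{\lambda_j}\star x_{\lambda_j}$ lies in $S[q]$: its classical part takes the same value at every fixed point, and its quantum part is a linear combination of the $q_i$ by degree. Thus $[\cD,X_\mu]$ is a multiplication operator. So is $[\cD,q^d]=2q^dX_{d^\flat}$, where $d^\flat=\sum_j\langle\lambda_j,d\rangle\lambda_j$.

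The classes $a$ for which $[\cD,a\star{}]$ commutes with all multiplication operators form a subring, which therefore contains $S[q]$ and all $x_\mu$. If this subring contains $fa$ with $0\neq f\in S[q]$, then it contains $a$, because $H[q]$ is torsion free. The $x_\mu$ generate the quantum ring over the fraction field of $S[q]$, since at $q=0$ they separate the fixed points. Hence the subring is everything. As $\cD1=0$, the claim follows.

By the Chevalley formula, $\cD\sigma_w=\sum_\alpha|\alpha^\vee|^2q^{\alpha^\vee}\partial_{s_\alpha}\sigma_w$. The Leibniz rule then shows that $\Phi=\sum_dq^d\Phi_d$ satisfies
\begin{equation}\label{E:Flow}
\cD\Phi=\Phi\cdot\sum_\alpha|\alpha^\vee|^2q^{\alpha^\vee}(A_{s_\alpha}\otimes1+1\otimes A_{s_\alpha}).
\end{equation}
Every non-simple reflection has the form $s_is_\beta s_i$ with length $\ell(s_\beta)+2$, and then $A_{s_is_\beta s_i}=-\frac12[A_i,[A_i,A_{s_\beta}]]$. So $A_{s_\alpha}$ is a Lie polynomial in the $A_i$, and consequently $A_{s_\alpha}\otimes1+1\otimes A_{s_\alpha}\in\cM$.

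We now induct on $d$. By Lemma \ref{L:Span}, we have $\Phi_0=\sum_{w\in W}C^w\sigma_w\in H\otimes\cM$. For $d\neq0$, the coefficient of $q^d$ in $\cD\Phi$ is $2x_{d^\flat}\Phi_d$, plus terms obtained by applying operators on $H$ to the $\Phi_{d'}$ with $d'<d$. Equation \eqref{E:Flow} and the inductive hypothesis give $x_{d^\flat}\Phi_d\in H\otimes\cM$. The class $x_{d^\flat}$ is nonzero at every fixed point, so it is not a zero divisor in $H$. Therefore $\Phi_d\in H\otimes\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:All}]
Fix $w\in W^P$ and a degree $d$ for $G/P$. By the equivariant Peterson-Woodward comparison formula \cite{LS,HL}, there is a basis element $q^{d'}\sigma_{w'}$ for $G/B$, of the same degree as $q^d\sigma_w$, such that these two elements have equal coefficients in $\sigma_u\star\sigma_v$ for all $u,v\in W^P$. By Lemmas \ref{L:Span} and \ref{L:Toda}, the coefficient of $\sigma_{w'}$ in $\Phi_{d'}$ equals $\sum_xf_x^{w,d}\varphi(C^x)$, for some $f_x^{w,d}\in S$ homogeneous of degree $\ell(x)-\deg(q^d\sigma_w)$. The classes $\varphi(\sigma_x)=\sum_{w,d}f_x^{w,d}q^d\sigma_w$ have the required properties.
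\end{proof}

\end{document}
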